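# Sharp asymptotics for curved fronts on planar lattices in arbitrary directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study front-like solutions of the discrete Allen–Cahn equation on $\mathbb Z^2$ in any direction, rational or irrational, in which the planar wave is not pinned. Every such solution is described, up to a uniform error $O(t^{-1/2})$, by a single solution of a viscous Hamilton–Jacobi equation for the transverse phase. Conversely, every solution of that equation with bounded initial data arises in this way. The rate is optimal in all directions other than the axes and diagonals. No spectral assumptions are needed, because we prove that the transverse viscosity is always positive. As an application, planar waves are stable with asymptotic phase under uniquely ergodic perturbations. These results strengthen theorems of Jukić and Hupkes, which require a rational direction and two spectral conditions, and give no rate.

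## 1 Introduction

This paper concerns the long-time shape of fronts for the lattice differential equation (LDE)
$$\dot u_{i,j}=u_{i+1,j}+u_{i,j+1}+u_{i-1,j}+u_{i,j-1}-4u_{i,j}+g(u_{i,j}),\qquad (i,j)\in\mathbb Z^2,\tag{1.1}$$
with a bistable nonlinearity such as $g(u)=u(u-a)(1-u)$. We fix a nonzero vector $(e_1,e_2)\in\mathbb R^2$, write
$$n=ie_1+je_2,\qquad l=ie_2-je_1,\tag{1.2}$$
and suppose that (1.1) has a planar wave $\Phi(n-ct)$ with $c\ne0$.

Consider a bounded initial condition that stays uniformly below $a$ for $n\ll-1$ and uniformly above $a$ for $n\gg1$. We prove that
$$\sup_{i,j}\big|u_{i,j}(t)-\Phi\big(n-\theta(l,t)\big)\big|\le C(1+t)^{-1/2}$$
for one fixed solution $\theta$ of
$$\theta_t=c+b\,\theta_y+\kappa\,\theta_{yy}+\beta\,\theta_y^2,\qquad y\in\mathbb R.\tag{1.3}$$
The coefficients $b$, $\beta$ and $\kappa>0$ are determined by the wave.

**Curved PDE fronts.** For the Allen–Cahn PDE, the role of (1.3) was identified by Roquejoffre and Roussier-Michon [15] and by Matano and Nara [13]. The latter showed that, for every $\epsilon>0$, the interface stays within $\epsilon$ of a curvature flow started at a sufficiently late time. They deduced stability under uniquely ergodic perturbations. Recently de Rijk and van Winden [4] treated reaction–diffusion systems under spectral assumptions. For perturbations of small size $E_0$, they approximate the front by a Hamilton–Jacobi solution with error $O\big(E_0^2+E_0(1+t)^{-1}\log(2+t)\big)$. Neither of these error bounds vanishes as $t\to\infty$.

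**Discrete setting.** Hoffman, Hupkes and Van Vleck [6, 7] proved stability of lattice waves in rational directions under localized perturbations. Jukić and Hupkes considered front-like data, first in the horizontal direction [9] and then in rational directions [10]. The paper [10] is the closest to the present one. It imposes two conditions:

- (HS)$_1$: the transverse eigenvalue branch satisfies $[\partial_\omega^2\lambda_\omega]_{\omega=0}<0$.
- (HS)$_2$: a certain trigonometric polynomial built from the wave is negative away from the origin.

For general directions, both were supported by numerical evidence only. Under these conditions, [10, Thm. 2.9] shows that the phase stays within $\epsilon$ of a discrete version of (1.3) started after an unspecified time $\tau_\epsilon$. Stability under asymptotically periodic perturbations follows [10, Thm. 2.10]. Irrational directions are left open in [10], and ergodic perturbations in [9].

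We improve these results in four ways.

1. All unpinned directions are allowed.
2. Both spectral conditions are removed. We prove (HS)$_1$ and do not need (HS)$_2$.
3. The $\epsilon$-approximation becomes convergence to a single solution of (1.3), with a sharp rate and a converse.
4. Periodicity is weakened to unique ergodicity.

**Phase corrections.** We let the phase depend on a continuous variable, so that no Fourier analysis on the lattice is needed. Correctors of the type used in [7, 10] turn a solution of (1.3) into an approximate solution of (1.1) with residual $O(t^{-3/2})$. The comparison principle then keeps the error small, but it does not make the error decay.

To obtain decay, we show that the error relaxes over a fixed time to a slowly varying multiple of $\Phi'$, which we absorb into the phase. These corrections have size $O(t^{-3/2})$. After a Cole–Hopf transformation they can all be moved back to the initial time.

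Several ingredients have precedents. The sliding argument in §3 follows Berestycki and Hamel [3] and its lattice versions [9, 10]. Combining a Liouville theorem with compactness and iteration is in the spirit of Avellaneda and Lin [1]. A Hamilton–Jacobi equation whose forcing is chosen to cancel the slow part of the error appears in [4]. Our formula for $\kappa$ is an analogue of the sum-of-squares formula for effective diffusivities in homogenization [2]; see [8] for a version on periodic lattices.

**Outlook.** We do not decide whether (HS)$_2$ always holds, nor what the best rate is along the axes and diagonals. In higher dimensions the viscosity and the quadratic term need not be proportional, so the Cole–Hopf step would need a replacement.

**Organization.** The results are stated in §2. Two Liouville theorems are proved in §3, and the first is used in §4 to show that the interface flattens. In §5 we prove $\kappa>0$ and estimate the residual. The linear relaxation estimate of §6 drives the construction of the phase in §7. The main theorems are deduced in §8.

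## 2 Main results

Let $\Lambda\subset\mathbb R^2$ be the image of $\mathbb Z^2$ under (1.2), with points $x=(n,l)$. It is generated by the vectors $z_\nu=(\tau_\nu,\sigma_\nu)$ given by
$$z_1=-z_3=(e_1,e_2),\qquad z_2=-z_4=(e_2,-e_1).$$
Every point of $\mathbb R^2$ lies within a fixed distance of $\Lambda$. Equation (1.1) becomes
$$\dot u=\Delta u+g(u),\qquad u(0)=u^0,\qquad [\Delta u]_x=\sum_{\nu=1}^4(u_{x+z_\nu}-u_x).\tag{2.1}$$

We write $\|\cdot\|$ for all supremum norms and regard expressions such as $\Phi(n-\theta(l))$ as sequences on $\Lambda$. For $f\in C_b^4(\mathbb R)$ we set
$$[f]=\max_{1\le j\le4}\|f^{(j)}\|,\qquad \|f\|_{C^4}=\|f\|+[f],\qquad N(f)=\|f'''\|+\|f''''\|.$$

**(Hg)** The function $g$ is $C^3$ and vanishes at $0$, $1$ and some $a\in(0,1)$. It is positive on $(-\infty,0)\cup(a,1)$ and negative on $(0,a)\cup(1,\infty)$. Moreover $g'(0)<0$ and $g'(1)<0$.

For $K\ge1$, let $\mathcal F_K$ be the set of sequences $u^0$ with
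$$\|u^0\|\le K,\qquad u^0_x\le a-\tfrac1K\ \text{ for } n\le-K,\qquad u^0_x\ge a+\tfrac1K\ \text{ for } n\ge K.$$
We call $u^0$ *front-like* if it belongs to some $\mathcal F_K$. This is condition (H0) of [10].

### 2.1 Travelling waves

Write $T_\nu f=f(\cdot+\tau_\nu)$.

**(HΦ)** There are $c\neq0$ and a monotone profile $\Phi$ with $\Phi(-\infty)=0$, $\Phi(0)=\frac12$, $\Phi(\infty)=1$ and
$$-c\Phi'=\sum_\nu(T_\nu\Phi-\Phi)+g(\Phi).$$

We assume (Hg) and (HΦ) throughout, and all constants may depend on $g$ and $(e_1,e_2)$. The wave equation gives $\Phi\in C^4_b$ and $\Phi'(\pm\infty)=0$. Its linearization is
$$\mathcal Lf=cf'+\sum_\nu(T_\nu f-f)+g'(\Phi)f.$$
The following result of Mallet-Paret holds for arbitrary real shifts.

**Lemma 2.1** (see [11, 12]). *We have $\Phi'>0$, and the kernel of $\mathcal L:W^{1,\infty}\to L^\infty$ is spanned by $\Phi'$. The adjoint equation, obtained by replacing $c$ with $-c$, has a strictly positive, exponentially decaying solution $\psi$ with $\int\psi\Phi'=1$. The range of $\mathcal L$ is $\{f\in L^\infty:\int\psi f=0\}$.*

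Put $S_1=\sum_\nu\sigma_\nu T_\nu$ and $S_2=\frac12\sum_\nu\sigma_\nu^2T_\nu$. By Lemma 2.1 there are unique constants $b,\kappa,\beta$ and unique functions $p,q,r\in W^{1,\infty}$ orthogonal to $\psi$ such that
$$\begin{aligned}
\mathcal Lp&=(S_1-b)\Phi',\\
\mathcal Lq&=S_2\Phi'-(S_1-b)p-\kappa\Phi',\\
\mathcal Lr&=(S_1-b)p'-S_2\Phi''-\tfrac12g''(\Phi)p^2-\beta\Phi'.
\end{aligned}\tag{2.2}$$
Since $c\ne0$, these equations give $p\in C_b^2$ and $q,r\in C^1_b$.

**Proposition 2.2** (see §5). *With $w=p/\Phi'$ we have*
$$\kappa=\frac12\sum_{\nu=1}^4\int_{\mathbb R}\psi\,(T_\nu\Phi')\,\big(\sigma_\nu-T_\nu w+w\big)^2\,d\xi>0.$$
*In particular, (HS)$_1$ holds in every unpinned rational direction.*

We may therefore set $d=\beta/\kappa$ and $H(s)=(e^{ds}-1)/d$, with $H(s)=s$ if $d=0$. Let
$$P_t=e^{\kappa t\partial_y^2},\qquad G_tf=(P_tf)(\cdot+bt).$$
The substitution $h=H(\theta-ct)$ turns (1.3) into $h_t=bh_y+\kappa h_{yy}$. For $\theta^0\in L^\infty(\mathbb R)$, *the solution of (1.3) with data $\theta^0$* means
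$$\theta(t)=ct+H^{-1}\big(G_tH(\theta^0)\big).$$

### 2.2 Interface formation

In an irrational direction, a line $l=\mathrm{const}$ contains at most one lattice point. We therefore define the phase by local averaging. Fix $0\le\chi\in C_c^\infty(\mathbb R^2)$ with $\sum_{x\in\Lambda}\chi(x-z)=1$ for all $z\in\mathbb R^2$, and write
$$\langle v\rangle_t(y)=\sum_{x\in\Lambda}\chi(n-ct,\,l-y)\,v_x,\qquad \gamma(t)=\big\langle n-\Phi^{-1}(u(t))\big\rangle_t .$$

**Proposition 2.3** (see §4). *For every $K$ there is $R>0$ with the following property. For each $\rho>0$ there is $t_0$ such that, for all $u^0\in\mathcal F_K$ and $t\ge t_0$, the phase $\gamma(t)$ is well defined and*
$$\|\gamma(t)-ct\|\le R,\qquad [\gamma(t)]+\big\|u(t)-\Phi\big(n-\gamma(l,t)\big)\big\|\le\rho .$$

### 2.3 Interface asymptotics

Our main theorem assigns one solution of (1.3) to each front-like solution of (2.1).

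**Theorem 2.4** (see §8). *For every $K$ there is $C>0$ such that the following holds. For each $u^0\in\mathcal F_K$ there is $\theta^0\in C_b^4(\mathbb R)$ with $\|\theta^0\|\le C$ such that the solution $\theta$ of (1.3) with data $\theta^0$ satisfies*
$$\big\|u(t)-\Phi\big(n-\theta(l,t)\big)\big\|\le C(1+t)^{-1/2},\qquad t>0.\tag{2.3}$$
*In addition, $\|\gamma(t)-\theta(t)\|\le Ct^{-1/2}$ for $t\ge C$.*

Neither the class of phases nor, in general, the error can be made smaller.

**Theorem 2.5** (see §8).

*(i) For every $\theta^0\in L^\infty(\mathbb R)$ there is a front-like $u^0$ for which (2.3) holds with some $C$.*

*(ii) If $e_1e_2(e_1^2-e_2^2)\ne0$, there is a front-like $u^0$ such that every solution $\tilde\theta$ of (1.3) with bounded data satisfies*
$$\limsup_{t\to\infty}\,t^{1/2}\big\|u(t)-\Phi\big(n-\tilde\theta(l,t)\big)\big\|>0.$$

To compare with [10, Thm. 2.9], let $e_1,e_2$ be coprime integers. Consider the LDE
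$$\dot{\hat\theta}_l=c+\sum_ka_kH(\hat\theta_{l+k}-\hat\theta_l),\qquad l\in\mathbb Z,\tag{2.4}$$
where the finitely many real coefficients $a_k$ satisfy
$$\sum_k ka_k=b,\qquad\sum_k k^2a_k=2\kappa,\qquad\sum_k a_k(\cos k\omega-1)<0\quad(0<|\omega|\le\pi).\tag{2.5}$$
The coefficients of [10] satisfy the two identities (see §5.1), and for them the inequality is (HS)$_2$. By Proposition 2.2, the nearest-neighbour choice $a_{\pm1}=\kappa\pm b/2$ always satisfies (2.5).

**Corollary 2.6** (see §8). *Assume (2.5) and let $u^0$ be front-like. Let $\hat\gamma$ be either the restriction of $\gamma$ to $\mathbb Z$ or the phase defined in [10, §2.2]. There is $C>0$ such that, for $\tau\ge C$, the solution of (2.4) with $\hat\theta(\tau)=\hat\gamma(\tau)$ exists for all $t\geq\tau$ and*
$$\sup_{t\ge\tau}\|\hat\gamma(t)-\hat\theta(t)\|\le C\tau^{-1/2}.$$

### 2.4 Stability

A bounded function $f$ has *uniform mean* $m$ if $L^{-1}\int_y^{y+L}f\to m$ as $L\to\infty$, uniformly in $y$. The following condition expresses unique ergodicity of $u^0$ along the interface. We give $\mathbb R^\Lambda$ the product topology.

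**(HE)** For every continuous $F:\mathbb R^2\times\mathbb R^\Lambda\to\mathbb R$ that vanishes when its first argument lies outside some compact set, the function
$$y\mapsto\sum_{x\in\Lambda}F\big((n,l-y),\,u^0_{x+\cdot}\big)\tag{2.6}$$
has a uniform mean.

**Theorem 2.7** (see §8). *Let $u$ and $\theta^0$ be as in Theorem 2.4. Then*
$$\lim_{t\to\infty}\|u(t)-\Phi(n-ct-\mu)\|=0\tag{2.7}$$
*holds if and only if $H(\theta^0)$ has uniform mean $H(\mu)$. If $u^0$ satisfies (HE), then (2.7) holds for some $\mu\in\mathbb R$.*

**Lemma 2.8** (see §8). *A bounded sequence $u^0$ satisfies (HE) in each of the following cases.*

*(a) It is invariant under a nonzero translation $(0,P)\in\Lambda$.*

*(b) It is the restriction to $\Lambda$ of a bounded, uniformly continuous $V:\mathbb R^2\to\mathbb R$ whose translates $V(\cdot+(0,y))$, $y\in\mathbb R$, are precompact in the supremum norm.*

*(c) There is a bounded $\tilde u^0$ satisfying (HE) such that, for every $r_0>0$,*
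$$\lim_{L\to\infty}\ \sup_y\ \frac1L\sum_{|n|\le r_0,\ |l-y|\le L}|u^0_x-\tilde u^0_x|=0.$$

Cases (a) and (c) together contain the hypotheses of [10, Thm. 2.10]. Case (b) covers almost periodic interfaces in any direction.

## 3 Entire solutions

In this section we classify the solutions that will arise as limits in §4 and §6. We write $\xi=n-ct$.

**Proposition 3.1.** *Let $\omega$ solve $\dot\omega=\Delta\omega+g(\omega)$ on $\Lambda\times\mathbb R$, with $\Phi(\xi-R)\le\omega\le\Phi(\xi+R)$ for some $R>0$. Then $\omega=\Phi(\xi+s)$ for some constant $s$.*

**Proposition 3.2.** *Every bounded solution of $\dot v=\Delta v+g'(\Phi(\xi))v$ on $\Lambda\times\mathbb R$ is a constant multiple of $\Phi'(\xi)$.*

### 3.1 Preliminaries

We use two standard facts about (2.1) and about linear equations
$$\dot v_x=[\Delta v]_x+A_x(t)v_x\tag{3.1}$$
with bounded $A$. First, bounded solutions are determined by their value at one time and obey the comparison principle. Second, by Arzelà–Ascoli, a uniformly bounded sequence of solutions has a subsequence that converges pointwise in $x$ and locally uniformly in $t$. If the coefficients converge boundedly and pointwise, the limit solves the limiting equation. Together, these facts show that solutions depend continuously on data and coefficients under bounded pointwise convergence.

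We fix $\alpha,\epsilon_0,\Xi>0$ such that
$$g'(\Phi(\xi)+s)\le-\alpha\qquad\text{for }|\xi|\ge\Xi,\ |s|\le\epsilon_0 .\tag{3.2}$$
Since $\Phi'>0$, we can then fix $Z>0$ such that
$$\alpha Z\Phi'(\xi)-\alpha-g'(\Phi(\xi)+s)\ge0\qquad\text{for }\xi\in\mathbb R,\ |s|\le\epsilon_0 .\tag{3.3}$$

**Lemma 3.3.** *Let $v$ be bounded on $\Lambda\times\mathbb R$ and $C^1$ in $t$.*

*(i) If $\dot v\ge\Delta v-\alpha v$ at every point where $v<0$, then $v\ge0$. The same holds on $\Lambda\times(-\infty,0]$.*

*(ii) If $v\ge0$ solves (3.1) and vanishes at one point, then $v\equiv0$.*

*Proof.* (i) Suppose $m=\inf v<0$, and put $m'=m(4+\alpha/2)/(4+\alpha)\in(m,0)$. Wherever $v_x(t)\le m'$, we have
$$\dot v_x(t)\ge4m-(4+\alpha)m'=\alpha|m|/2.$$
Starting from such a point and going backwards in time, $v_x$ tends to $-\infty$. This contradicts boundedness.

(ii) At a zero $(x,t_0)$ we have $\dot v_x=0$, so the four neighbouring values vanish as well. Hence $v(t_0)\equiv0$, and uniqueness applies. ∎

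### 3.2 Sliding

*Proof of Proposition 3.1.* Let $\mathcal S=\{|\xi|\le\Xi+3R\}$. Consider two entire solutions that lie between $\Phi(\xi-3R)$ and $\Phi(\xi+3R)$. Their difference solves (3.1) with $A\le-\alpha$ outside $\mathcal S$. By Lemma 3.3(i), if they are ordered on $\mathcal S$, they are ordered everywhere.

Fix $x'=(n',l')\in\Lambda$ and define
$$\omega^{x',s}_x(t)=\omega_{x+x'}\big(t+(n'-s)/c\big).$$
This solution lies between $\Phi(\xi+s-R)$ and $\Phi(\xi+s+R)$. Hence there is a smallest $s_*\in[0,2R]$ with $\omega^{x',s_*}\ge\omega$.

Suppose $s_*>0$. If $\inf_{\mathcal S}(\omega^{x',s_*}-\omega)$ were positive, the boundedness of $\dot\omega$ and the first paragraph would allow us to decrease $s_*$. So the difference tends to zero along a sequence $(x_k,t_k)\in\mathcal S$. Along a subsequence, $n_k-ct_k\to\xi_0$, and the translates $\omega_{\cdot+x_k}(\cdot+t_k)$ converge to an entire solution $\bar\omega$ between $\Phi(\xi+\xi_0\pm R)$. The difference $\bar\omega^{x',s_*}-\bar\omega$ is nonnegative and vanishes at the origin, so it vanishes identically. Iterating gives
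$$\bar\omega=\bar\omega^{mx',ms_*}\ge\Phi(\xi+\xi_0+ms_*-R)\to1\qquad(m\to\infty).$$
This contradicts the upper bound for $\bar\omega$.

Thus $\omega^{x',0}\ge\omega$ for all $x'$. Replacing $x'$ by $-x'$ gives equality, so $\omega=\Psi(\xi)$ for a continuous function $\Psi$. Let $s\in[-R,R]$ be minimal with $\Phi(\cdot+s)\ge\Psi$. If this inequality were strict on $[-\Xi-3R,\Xi+3R]$, the first paragraph would allow us to decrease $s$. So equality holds at some point, and hence everywhere by Lemma 3.3(ii). ∎

*Proof of Proposition 3.2.* The functions $\Phi'(\xi)$ and $v^{x'}_x(t)=v_{x+x'}(t+n'/c)$ solve the same equation as $v$. Put
$$s=\sup_{|\xi|\le\Xi}\frac{v^{x'}-v}{\Phi'(\xi)}.$$
By Lemma 3.3(i), $s\Phi'(\xi)-v^{x'}+v\ge0$ everywhere. We translate along a maximizing sequence and apply Lemma 3.3(ii) to the limit. This gives a bounded $\bar v$ with $\bar v^{x'}-\bar v=s\Phi'(\xi+\xi_0)$. It follows that $\bar v^{mx'}-\bar v=ms\Phi'(\xi+\xi_0)$ for all $m\in\mathbb N$, which forces $s=0$.

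Hence $v^{x'}\le v$ for all $x'$, and equality follows as before. So $v=f(\xi)$ with $f\in W^{1,\infty}$ and $\mathcal Lf=0$. Lemma 2.1 completes the proof. ∎

## 4 Large time behaviour of $u$

We now prove Proposition 2.3. The first step is the trapping argument of Fife and McLeod [5], made uniform over $\mathcal F_K$.

**Lemma 4.1.** *For every $K$ there are $t_1,R'>0$ such that, for $u^0\in\mathcal F_K$ and $t\ge t_1$,*
$$\Phi(n-ct-R')-\epsilon_0e^{-\alpha(t-t_1)}\le u_x(t)\le\Phi(n-ct+R')+\epsilon_0e^{-\alpha(t-t_1)}.$$

*Proof.* Choose $t_1$ so that the solutions of $\dot s=g(s)$ starting at $\pm K$ and $a\pm1/K$ are within $\epsilon_0/2$ of their limits at time $t_1$. Then $-\epsilon_0/2\le u(t_1)\le1+\epsilon_0/2$.

There is $R_1=R_1(K)$ such that $u_x(t_1)\le\epsilon_0$ for $n\le-R_1$. Otherwise, translating and passing to a limit would give a solution with data at most $a-1/K$ and a value at least $\epsilon_0$ at time $t_1$. This contradicts the comparison principle. In the same way we may assume that $u_x(t_1)\ge1-\epsilon_0$ for $n\ge R_1$.

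Put $\epsilon(t)=\epsilon_0e^{-\alpha(t-t_1)}$ and
$$u^\pm=\Phi\big(n-ct\pm R_0\pm Z(\epsilon_0-\epsilon(t))\big)\pm\epsilon(t).$$
For large $R_0=R_0(K)$ we have $u^-\le u\le u^+$ at time $t_1$. The mean value theorem gives
$$\dot u^\pm-\Delta u^\pm-g(u^\pm)=\pm\epsilon(t)\big[\alpha Z\Phi'-\alpha-g'(\Phi+s)\big]$$
for some $|s|\le\epsilon_0$. By (3.3), $u^+$ is a super-solution and $u^-$ is a sub-solution. Take $R'=R_0+Z\epsilon_0$. ∎

*Proof of Proposition 2.3.* For large $t$, Lemma 4.1 gives $|n-ct-\Phi^{-1}(u_x(t))|\le R'+1$ at all points that contribute to $\gamma(t)$. This proves the first bound with $R=R'+1$.

Suppose the second bound fails for solutions $u^k$ with data in $\mathcal F_K$ at times $t_k\to\infty$. Then there are $y_k$ for which one of the following holds:

- $|\partial_y^j\gamma^k(y_k,t_k)|>\rho/2$ for some $1\le j\le4$;
- $|u^k_x(t_k)-\Phi(n-\gamma^k(y_k,t_k))|>\rho/2$ at a lattice point $x=(n_k,y_k)$.

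In the second case, $n_k-ct_k$ is bounded by Lemma 4.1.

Translate $u^k$ by the time $t_k$ and by a lattice point at bounded distance from $(ct_k,y_k)$. By Lemma 4.1 and Proposition 3.1, a subsequence converges to a planar wave. Hence there are constants $\mu_k$ such that
$$n-\Phi^{-1}(u^k_x(t_k))-\mu_k\to0,$$
uniformly for $x$ within any fixed distance of $(ct_k,y_k)$. Since the translates of $\chi$ sum to one, $\gamma^k(\cdot,t_k)-\mu_k$ and its derivatives tend to zero at $y_k$. This rules out both alternatives. ∎

## 5 The phase equation

In this section we show that (1.3) is parabolic and that it produces approximate solutions of (2.1). For a phase $\theta$ we define
$$U[\theta]_x=\Phi(\xi)+\theta_y(l)\,p(\xi)+\theta_{yy}(l)\,q(\xi)+\theta_y(l)^2\,r(\xi),\qquad\xi=n-\theta(l).$$

**Proposition 5.1.** *For every $R$ there is $C$ such that the following holds. Let $\theta$ solve (1.3), put $h=H(\theta-ct)$, and suppose that $\|\theta(t)-ct\|\le R$ and $[h(t)]\le1$. Then the residual $\mathcal J=\dot U-\Delta U-g(U)$ of $U=U[\theta]$ satisfies*
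$$\|\mathcal J(t)\|\le CN(h(t)).$$

### 5.1 Positivity of the viscosity

Write $\phi=\Phi'$ and $D_\nu=T_\nu-I$. Since $\mathcal L\phi=0$, every $f\in C^1(\mathbb R)$ satisfies
$$\mathcal L(\phi f)=c\phi f'+\sum_\nu(T_\nu\phi)D_\nu f.\tag{5.1}$$
We first control the tails of $p$.

**Lemma 5.2.** *We have $|p|\le C\sqrt\phi$ for some constant $C$.*

*Proof.* Put $k_\nu=T_\nu\phi/\phi$. The identity $c\phi'/\phi=-\sum_\nu(k_\nu-1)-g'(\Phi)$ gives
$$\mathcal L\sqrt\phi=\tfrac12\sqrt\phi\,\Big[g'(\Phi)-\sum_\nu(\sqrt{k_\nu}-1)^2\Big].$$
On the other hand, $|\mathcal Lp|\le C\phi(1+\sum_\nu k_\nu)$, where $\phi$ is bounded and $k_\nu\le2+2(\sqrt{k_\nu}-1)^2$. By (3.2), it follows that $|\mathcal Lp|\le-C\mathcal L\sqrt\phi$ for $|\xi|\ge\Xi$.

For large $C$, the functions $f=C\sqrt\phi\pm p$ are therefore nonnegative on $[-\Xi,\Xi]$ and satisfy $\mathcal Lf\le0$ outside this interval. Lemma 3.3(i), applied to $f(n-ct)$, gives $f\ge0$. ∎

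*Proof of Proposition 2.2.* By (5.1) and (2.2),
$$\begin{aligned}
\mathcal L(\tfrac12\phi w^2)&=w\sum_\nu\sigma_\nu T_\nu\phi-bp+\tfrac12\sum_\nu(T_\nu\phi)(D_\nu w)^2,\\
\mathcal Lq&=\tfrac12\sum_\nu\sigma_\nu^2T_\nu\phi-\sum_\nu\sigma_\nu(T_\nu\phi)T_\nu w+bp-\kappa\phi .
\end{aligned}$$
Hence $Q=q+\frac12\phi w^2$ satisfies
$$\mathcal LQ=\tfrac12\sum_\nu(T_\nu\phi)(\sigma_\nu-D_\nu w)^2-\kappa\phi .$$
The function $Q$ is bounded by Lemma 5.2, and $\psi$ and $\psi'$ decay exponentially. Integration by parts and the adjoint equation show that $\int_{-L}^L\psi\,\mathcal LQ\to0$ as $L\to\infty$. Monotone convergence now gives the formula for $\kappa$.

If $\kappa=0$, then $D_\nu w\equiv\sigma_\nu$ for every $\nu$. Summing along lattice paths gives $w(n)-w(0)=l$ for all $(n,l)\in\Lambda$. This is impossible, because $w$ is continuous and $\Lambda$ contains points with $n$ bounded and $l$ arbitrarily large.

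Finally, let the direction be rational. In the notation of [10, Lem. 2.3] we have $p=\sum_\nu\sigma_\nu p_\nu^\diamond$. Integrating (2.2) against $\psi$, we find that the coefficients defined in [10] satisfy
$$\begin{aligned}
b&=\sum_\nu\sigma_\nu\alpha^\diamond_{p;\nu}=\sum_k ka_k,\qquad\qquad \beta=\sum_{\nu,\nu'}\sigma_\nu\sigma_{\nu'}\alpha^{\diamond\diamond}_{q;\nu\nu'},\\
2\kappa&=\sum_\nu\sigma_\nu^2\alpha^\diamond_{p;\nu}+2\sum_{\nu,\nu'}\sigma_\nu\sigma_{\nu'}\alpha^{\diamond\diamond}_{p;\nu\nu'}=\sum_k k^2a_k .
\end{aligned}$$
So our $d$ is the parameter $d$ of [10]. By [10, Lem. 2.5(vi)], $[\partial^2_\omega\lambda_\omega]_{\omega=0}=-\sum_kk^2a_k$, and this equals $-2\kappa<0$. ∎

### 5.2 The residual

*Proof of Proposition 5.1.* Put $\lambda=N(h)^{1/3}\le2^{1/3}$ and $\theta_j=\partial_y^j\theta$. The Landau–Kolmogorov inequality
$$\|h^{(j)}\|\le C\|h\|^{1-j/3}\|h'''\|^{j/3}\qquad(j=1,2)$$
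and the chain rule give $\theta_1=O(\lambda)$, $\theta_2=O(\lambda^2)$ and $\theta_3,\theta_4=O(\lambda^3)$, uniformly in $y$.

Write $\simeq$ for equality up to $O(\lambda^3)$. Differentiating (1.3) gives $\partial_t\theta_1\simeq b\theta_2$ and $\partial_t\theta_2\simeq\partial_t(\theta_1^2)\simeq0$. Therefore
$$\dot U\simeq-c\Phi'-\theta_1(cp'+b\Phi')-\theta_2(cq'+\kappa\Phi'-bp)-\theta_1^2(cr'+\beta\Phi'+bp').$$
The value of $\xi$ at $x+z_\nu$ is $\xi+\tau_\nu-\sigma_\nu\theta_1-\frac12\sigma_\nu^2\theta_2+O(\lambda^3)$. Taylor's theorem gives
$$\begin{aligned}
U_{x+z_\nu}\simeq{}&T_\nu\Phi+\theta_1T_\nu(p-\sigma_\nu\Phi')+\theta_2T_\nu\big(q+\sigma_\nu p-\tfrac12\sigma_\nu^2\Phi'\big)\\
&+\theta_1^2T_\nu\big(r-\sigma_\nu p'+\tfrac12\sigma_\nu^2\Phi''\big),\\
g(U)\simeq{}&g(\Phi)+g'(\Phi)(\theta_1p+\theta_2q+\theta_1^2r)+\tfrac12g''(\Phi)\theta_1^2p^2 .
\end{aligned}$$
Collecting terms and using (HΦ), we obtain
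$$\begin{aligned}
-\mathcal J\simeq{}&\theta_1\big[\mathcal Lp-(S_1-b)\Phi'\big]+\theta_2\big[\mathcal Lq-S_2\Phi'+(S_1-b)p+\kappa\Phi'\big]\\
&+\theta_1^2\big[\mathcal Lr-(S_1-b)p'+S_2\Phi''+\tfrac12g''(\Phi)p^2+\beta\Phi'\big].
\end{aligned}$$
All three brackets vanish by (2.2). ∎

## 6 Linearized evolution

We next show that bounded perturbations of a nearly flat front relax to slowly varying phase shifts.

**Proposition 6.1.** *There is $M\ge1$ such that, for all $R>0$ and $\delta\in(0,1)$, there are $T\ge1/\delta$ and $\epsilon_*>0$ with the following property. Let $t_*\in\mathbb R$ and $\vartheta\in C^1(\mathbb R)$, and put $\xi_x(t)=n-\vartheta(l)-c(t-t_*)$. Suppose that*
$$\|\vartheta-ct_*\|\le R,\qquad\|\vartheta'\|\le\epsilon_*,\qquad\|A(t)-g'(\Phi(\xi(t)))\|\le\epsilon_*\quad\text{on }[t_*-T,t_*].$$
*Then every bounded solution of (3.1) on this interval satisfies the following.*

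*(i) $\|v(t)\|\le M\|v(s)\|$ whenever $s\le t$.*

*(ii) The function $\eta=\big\langle v(t_*)/\Phi'(\xi(t_*))\big\rangle_{t_*}$ satisfies*
$$[\eta]+\|v(t_*)-\eta(l)\Phi'(\xi(t_*))\|\le\delta\,\|v(t_*-T)\|.$$

*Proof.* (i) Let $\epsilon_*\le1$ and put
$$v^+(t)=Z(1-e^{-\alpha(t-s)})\Phi'(\xi(t))+e^{-\alpha(t-s)}.$$
We have $\xi_{x+z_\nu}=\xi_x+\tau_\nu+O(\epsilon_*)$ and $\mathcal L\Phi'=0$. Together with (3.3), this gives
$$\dot v^+-\Delta v^+-Av^+=e^{-\alpha(t-s)}\big[\alpha Z\Phi'-\alpha-g'(\Phi)\big]+O(\epsilon_*)\ge-C_0\epsilon_*,$$
where $C_0$ depends only on the wave. With $L=2+\max_{[0,1]}|g'|$, the function $v^++C_0\epsilon_*e^{L(t-s)}$ is a super-solution that is at least $1$ at time $s$. So (i) holds with $M=Z\|\Phi'\|+2$ whenever
$$C_0\epsilon_*e^{LT}\le1.\tag{6.1}$$
For the exact linearization about a planar wave we can take $\epsilon_*=0$, so (i) then holds on every time interval.

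(ii) Suppose the claim fails for some $R$ and $\delta$. Then there are counterexamples, indexed by $k$, with $T=k\to\infty$, with $\epsilon_*\to0$ subject to (6.1), and with $\|v^k(t_*^k-k)\|=1$. By (i), $|v^k|\le M$ and $\|\eta_k\|\le C(R)$. There are $y_k$ for which one of the following holds:

- $|\eta_k^{(j)}(y_k)|>\delta/2$ for some $1\le j\le4$;
- $|v_x^k(t_*^k)-\eta_k(y_k)\Phi'(\xi^k_x(t_*^k))|>\delta/2$ at a lattice point $x=(n_k,y_k)$.

Consider any lattice points $x_k$ with $\xi^k_{x_k}(t^k_*)\to\xi_0\in[-\infty,\infty]$. A subsequence of $v^k_{\cdot+x_k}(\cdot+t_*^k)$ converges to a bounded solution $\bar v$ of
$$\dot{\bar v}=\Delta\bar v+g'\big(\Phi(\xi_0+n-ct)\big)\bar v,\qquad t\le0 .$$
If $\xi_0=\pm\infty$, Lemma 3.3(i) applied to $\pm\bar v$ gives $\bar v=0$. Since $\Phi'(\pm\infty)=0$, this shows that $n_k-ct_*^k$ is bounded in the second alternative.

Now take $x_k$ at bounded distance from $(ct_*^k,y_k)$, so that $\xi_0$ is finite. By (i), $\bar v$ extends to a bounded entire solution. Proposition 3.2 gives $\bar v=\eta_0\Phi'(\xi_0+n-ct)$ for a constant $\eta_0$. Hence
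$$v^k_x(t_*^k)/\Phi'(\xi_x^k(t_*^k))\to\eta_0,$$
uniformly for $x$ within any fixed distance of $(ct_*^k,y_k)$. It follows that $\eta_k(y_k)\to\eta_0$ and $\eta_k^{(j)}(y_k)\to0$ for $1\le j\le4$. This rules out both alternatives. ∎

## 7 Construction of the phase

We now construct a phase that solves (1.3) apart from small jumps at regularly spaced times. We use that $G_t$ preserves upper and lower bounds, together with the standard estimates
$$[G_tf]\le[f],\qquad\|\partial_y^jG_tf\|\le C_jt^{-j/2}\|f\|,\qquad\|P_tf-P_{t-s}f\|\le C\frac st\|f\|\quad(0\le s\le t).\tag{7.1}$$

**Proposition 7.1.** *For every $R>0$ there are $T\ge1$ and $C>0$ such that, for each $\epsilon>0$, there is $\rho>0$ with the following property. Let $u$ solve the LDE (2.1) for $t\ge t_0$, and let $\vartheta_0\in C_b^4$ satisfy*
$$\|\vartheta_0-ct_0\|\le R,\qquad[\vartheta_0]+\|u(t_0)-\Phi(n-\vartheta_0(l))\|\le\rho.\tag{7.2}$$
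*Put $t_j=t_0+jT$ and $\zeta_0=H(\vartheta_0-ct_0)$. Then there are $\zeta_1,\zeta_2,\ldots\in C_b^4$ such that, with*
$$h(t)=\sum_{j:\,t_j\le t}G_{t-t_j}\zeta_j,\qquad\vartheta(t)=ct+H^{-1}(h(t)),\tag{7.3}$$
*the following statements hold for $t\geq t_0$.*

*(i) $\|\zeta_j\|_{C^4}\le C(1+j)^{-3/2}$ for $j\geq0$, and $\sum_{j\ge1}\|\zeta_j\|_{C^4}\le\epsilon$.*

*(ii) $\|\vartheta(t)-ct\|\le R+1$, and $\|\partial_y^m\vartheta(t)\|\le C(1+t-t_0)^{-m/2}$ for $m=1,2$.*

*(iii) $\|u(t)-U[\vartheta(t)]\|\le C(1+t-t_0)^{-3/2}$.*

*(iv) For fixed $t_0$, each $\zeta_j$ depends continuously on the data $(u(t_0),\vartheta_0)$ satisfying (7.2), with respect to pointwise convergence.*

### 7.1 A single step

Start with $\vartheta(t_0)=\vartheta_0$, and suppose that $\vartheta(t_k)\in C^4_b$ has been defined. On $[t_k,t_{k+1})$ we let $\vartheta$ solve (1.3), and we write $\vartheta^-$ for its left limit at $t_{k+1}$. The error $v=u-U[\vartheta]$ satisfies
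$$\dot v=\Delta v+Av-\mathcal J,\qquad A=\int_0^1g'(U[\vartheta]+sv)\,ds .$$
Let $\tilde v$ solve the homogeneous equation (3.1) with this $A$ and with $\tilde v(t_k)=v(t_k)$. We define
$$\eta_{k+1}=\Big\langle\frac{\tilde v(t_{k+1})}{\Phi'(n-\vartheta^-(l))}\Big\rangle_{t_{k+1}},\qquad\vartheta(t_{k+1})=\vartheta^--\eta_{k+1}.$$
In view of the identity
$$H(s+s')-H(s)=H'(s)H(s'),\tag{7.4}$$
the jump of $h=H(\vartheta-ct)$ at $t_{k+1}$ is
$$\zeta_{k+1}=H'(\vartheta^--ct_{k+1})\,H(-\eta_{k+1}).$$
This gives (7.3). We write
$$E_k=\|v(t_k)\|,\qquad I_k=\int_{t_k}^{t_{k+1}}N(h(t))\,dt .$$

**Lemma 7.2.** *For every $R$ there is $C_1\ge1$ such that, for each $\delta\in(0,1)$, there are $T\ge\delta^{-2}$ and $\epsilon_1>0$ with the following property. If*
$$\|\vartheta(t_k)-ct_k\|\le R+1,\qquad[h(t_k)]\le\epsilon_1,\qquad E_k\le\epsilon_1,\tag{7.5}$$
*then*
$$\sup_{t_k\le t<t_{k+1}}\|v(t)\|\le C_1(E_k+I_k),\tag{7.6}$$
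$$\|\eta_{k+1}\|+\|\zeta_{k+1}\|+\delta^{-3}[\zeta_{k+1}]\le C_1E_k,\tag{7.7}$$
$$E_{k+1}\le C_1(\delta^3E_k+I_k).\tag{7.8}$$

*Proof.* Take $T$ and $\epsilon_*$ from Proposition 6.1, applied with $R+1$ and $\delta^3$. Let $\epsilon_1\le\delta^3$ be small. Below, $C$ depends only on $R$, while $C_T$ may also depend on $T$.

On $[t_k,t_{k+1})$ we have $\|\vartheta-ct\|\le R+1$ and $[h]\le\epsilon_1$. Hence $[\vartheta]+\|\vartheta_t-c\|\le C\epsilon_1$, and Proposition 5.1 gives $\|\mathcal J\|\le CN(h)\le C\epsilon_1$. For small $\epsilon_1$, both $U[\vartheta]$ and, by comparison, $u$ take values in $[-1,2]$. Gronwall's inequality then gives $\|v\|\le C_T\epsilon_1$. Consequently
$$\big\|A(t)-g'\big(\Phi(n-\vartheta^-(l)-c(t-t_{k+1}))\big)\big\|\le C_T\epsilon_1 .$$
For small $\epsilon_1$, Proposition 6.1 therefore applies with the phase $\vartheta^-$ and $t_*=t_{k+1}$.

Part (i) of that proposition and Duhamel's formula give $\|\tilde v\|\le ME_k$ and $\|v-\tilde v\|\le CI_k$. This proves (7.6).

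Write $\eta=\eta_{k+1}$. The function $\Phi'$ is bounded below on compact sets, so $\|\eta\|\le CE_k$. Part (ii) gives
$$[\eta]+\|\tilde v(t_{k+1})-\eta(l)\Phi'(n-\vartheta^-(l))\|\le\delta^3E_k .$$
By the chain and product rules, $\|\zeta_{k+1}\|\le CE_k$ and
$$[\zeta_{k+1}]\le C\big([\eta]+[\vartheta^-]\|\eta\|\big)\le C\delta^3E_k.$$
This proves (7.7). Finally,
$$\big\|U[\vartheta^--\eta]-U[\vartheta^-]-\eta(l)\Phi'(n-\vartheta^-(l))\big\|\le C\big(\|\eta\|^2+\|\eta\|[\vartheta^-]+[\eta]\big)\le C\delta^3E_k .$$
Since $v(t_{k+1})=v(t_{k+1}-)-(U[\vartheta^--\eta]-U[\vartheta^-])$, these bounds give (7.8). ∎

### 7.2 Iteration

*Proof of Proposition 7.1.* We choose the constants in the following order. The number $\delta=\delta(R)$ is specified below, and it determines $T$ and $\epsilon_1$ through Lemma 7.2. Next we pick $k_0\ge1$ with
$$6C_1\delta^{-1}k_0^{-1/2}\le\min\{1,\epsilon,\epsilon_1/2\}\tag{7.9}$$
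and put $m_k=(k+k_0)^{-3/2}$. Then $m_k\le3m_{k+1}$ and $\sum_{j\ge1}m_j\le2k_0^{-1/2}$. Finally, we take $\rho$ so small that (7.2) implies $E_0\le m_0$ and $[\zeta_0]\le m_0/T$.

We prove by induction that (7.5) holds and that $E_k\le m_k/\delta$. Suppose that (7.5) holds at all steps before $k$, and that $E_j\le m_j/\delta$ for $j\le k$. Then (7.7) gives
$$\|\eta_j\|+\|\zeta_j\|+\delta^{-3}[\zeta_j]\le3C_1m_j/\delta,\qquad1\le j\le k.\tag{7.10}$$
By (7.9), we have $E_k\le\epsilon_1$, together with
$$\|\vartheta(t_k)-ct_k\|\le R+\sum_{j=1}^k\|\eta_j\|\le R+1,\qquad[h(t_k)]\le\sum_{j=0}^k[\zeta_j]\le\epsilon_1 .$$
So (7.5) holds at step $k$.

We estimate $I_k$ term by term in (7.3), with constants that depend only on $R$. By (7.1), the contribution of $\zeta_0$ is at most
$$\min\{2T[\zeta_0],\,Ck^{-3/2}\}\le Cm_k.$$
For $1\le j\le k$, the bounds (7.1) and (7.10) give
$$N(G_s\zeta_j)\le C\delta^{-1}m_j\min\{\delta^3,s^{-3/2}\},\qquad s>0.$$
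The integral of this minimum over $(0,\infty)$ equals $3\delta$. Since $T\ge\delta^{-2}$, it follows that
$$\int_{iT}^{(i+1)T}\min\{\delta^3,s^{-3/2}\}\,ds\le3\delta(1+i)^{-3/2},\qquad i=0,1,2,\ldots$$
Therefore
$$I_k\le Cm_k+C\sum_{j=1}^km_j(1+k-j)^{-3/2}\le C_2m_k .$$
For the last inequality, note that one of $j+k_0$ and $1+k-j$ is at least $(k+k_0)/2$. The constant $C_2$ depends only on $R$, and not on $\delta$, $T$ or $k_0$.

Now (7.8) gives
$$E_{k+1}\le C_1(\delta^2+C_2)m_k\le3C_1(1+C_2)m_{k+1}.$$
The choice $\delta=1/\big(3C_1(1+C_2)\big)$ closes the induction.

Item (i) follows from (7.9) and (7.10), and item (iii) follows from (7.6). For $t\in[t_k,t_{k+1})$ and $m=1,2$ we have
$$\|\partial_y^mh(t)\|\le C\sum_{j=0}^k(1+j)^{-3/2}(1+k-j)^{-m/2}\le C(1+k)^{-m/2}.$$
Together with (7.5) and the chain rule, this gives (ii).

Item (iv) follows by induction on $j$, because every operation in §7.1 preserves pointwise convergence. For $G_t$ this is dominated convergence. The phases are bounded in $C_b^4$, so their first two derivatives also converge pointwise, and hence so does $U[\vartheta]$. The solutions $u$ and $\tilde v$ converge by §3.1, and $\eta_j(y)$ is a finite sum. ∎

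## 8 Phase approximation and stability results

It remains to replace the jumps by a change in the initial data.

**Lemma 8.1.** *In the setting of Proposition 7.1, let $t_0\ge0$ and put $h^\infty=\sum_{j\ge0}\zeta_j(\cdot-bt_j)$. There is $C=C(R,t_0)$ such that*
$$\|h(t)-G_th^\infty\|+\|u(t)-\Phi(n-\vartheta(l,t))\|\le Ct^{-1/2},\qquad t\ge t_0+1 .$$

*Proof.* The second term is bounded by Proposition 7.1(ii) and (iii). For $t_j\le t$, the difference $G_{t-t_j}\zeta_j-G_t[\zeta_j(\cdot-bt_j)]$ is a translate of $(P_{t-t_j}-P_t)\zeta_j$. Hence (7.1) and Proposition 7.1(i) give
$$\|h(t)-G_th^\infty\|\le C\sum_{j\ge0}\min\Big\{1,\frac{t_j}t\Big\}(1+j)^{-3/2}\le Ct^{-1/2}.\qquad∎$$

*Proof of Theorem 2.4.* Take $R$ from Proposition 2.3. Choose $\epsilon$ so that the closed $\epsilon$-neighbourhood of $H([-R,R])$ lies in $H([-R-1,R+1])$, and take $\rho$ from Proposition 7.1. Proposition 2.3 provides $t_0=t_0(K)$ for which $\vartheta_0=\gamma(t_0)$ satisfies (7.2).

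The function $h^\infty\in C^4_b$ takes values in $H([-R-1,R+1])$, where $H^{-1}$ is Lipschitz. Set $\theta^0=H^{-1}(h^\infty)$. Lemma 8.1 gives (2.3) for $t\ge t_0+1$. For earlier times it follows from $\|u\|\le K$.

For large $t$, at the points that contribute to $\gamma(y,t)$ we have
$$n-\Phi^{-1}(u_x(t))=\theta(l,t)+O(t^{-1/2})=\theta(y,t)+O(t^{-1/2}).$$
This proves the last claim. ∎

*Proof of Theorem 2.5(i).* Put $R=\|\theta^0\|+1$ and $h^0=H(\theta^0)$. Choose $\epsilon$ so that the closed $\epsilon$-neighbourhood of $H([1-R,R-1])$ lies in $H([-R,R])$. The set
$$\mathcal B=\{f:\|f\|\le\epsilon,\ \operatorname{Lip}f\le\epsilon\}$$
is convex, and it is compact for locally uniform convergence. For $f\in\mathcal B$ define
$$\zeta_0=P_L(h^0+f),\qquad\vartheta_0=H^{-1}(\zeta_0),\qquad u^0=\Phi(n-\vartheta_0(l)).$$
The sequence $u^0$ is front-like. For a large fixed $L$, condition (7.2) holds with $t_0=0$ for all $f\in\mathcal B$.

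By Proposition 7.1(i) and (iv), the map $f\mapsto-\sum_{j\ge1}\zeta_j(\cdot-bt_j)$ is continuous from $\mathcal B$ to itself. The Schauder–Tychonoff theorem provides a fixed point $f$. For this $f$ we have $h^\infty=P_L(h^0+f)-f$, so (7.1) gives
$$\|G_th^\infty-G_th^0\|=\|(P_{t+L}-P_t)(h^0+f)\|\le CL/t .$$
Now (2.3) follows from Lemma 8.1. ∎

*Proof of Theorem 2.5(ii).* Apply the preceding construction to $h^0=s_0\operatorname{sgn}(y)$ with small $s_0>0$. Then
$$G_th^0=s_0\operatorname{erf}\big((y+bt)/\sqrt{4\kappa t}\big).$$
We have $\|\vartheta-\theta\|=O(t^{-1/2})$, and both phases have second derivatives $O(t^{-1})$. The inequality $\|f'\|^2\le4\|f\|\|f''\|$ gives $\|\vartheta_y-\theta_y\|=O(t^{-3/4})$. So, as $t\to\infty$ with $y+bt$ bounded,
$$\vartheta-ct\to0,\qquad t^{1/2}\vartheta_y\to s_0/\sqrt{\pi\kappa}\ne0.\tag{8.1}$$

Suppose that some $\tilde\theta$ achieves an error $o(t^{-1/2})$. By Proposition 7.1,
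$$u=\Phi(n-\vartheta)+\vartheta_y\,p(n-\vartheta)+O(t^{-1}).$$
Applying $\Phi^{-1}$ at lattice points with $n-ct$ bounded, we obtain
$$(\vartheta-\tilde\theta)(l,t)=\vartheta_y(l,t)\,w\big(n-\vartheta(l,t)\big)+o(t^{-1/2}).\tag{8.2}$$
Every $y$ lies within a fixed distance of such an $l$, and both phases have slope $O(t^{-1/2})$. Hence $\|\vartheta-\tilde\theta\|=O(t^{-1/2})$. Interpolating as before gives $\|\vartheta_y-\tilde\theta_y\|=O(t^{-3/4})$.

Fix $\xi_0\in\mathbb R$. Choose $x_k\in\Lambda$ at bounded distance from $(ck,-bk)$, and take $t=(n_k-\xi_0)/c=k+O(1)$. We evaluate (8.2) at $x_k$ and at $x_k+z_\nu$, subtract, and multiply by $t^{1/2}$. By (8.1), the limit $k\to\infty$ gives $w(\xi_0+\tau_\nu)=w(\xi_0)$.

Thus $w$ is invariant under every $T_\nu$. By (5.1) and (2.2), $S_1\Phi'=B\Phi'$, where $B=b+cw'$ is continuous and periodic. Multiplication by $B$ commutes with $S_1$, which is skew-adjoint on $L^2$. Hence
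$$\int B^2\Phi'^2=\int\Phi'\,BS_1\Phi'=0,$$
and so $S_1\Phi'=0$. The Fourier transform of $\Phi'$ is nonzero near the origin. It follows that $e_2\sin(e_1\omega)=e_1\sin(e_2\omega)$ for small $\omega$. Comparing cubic terms gives $e_1e_2(e_1^2-e_2^2)=0$, which is a contradiction. ∎

*Proof of Corollary 2.6.* Let $\theta$ be given by Theorem 2.4. We first check that $\hat\gamma_l(t)=\theta(l,t)+O(t^{-1/2})$ also holds for the phase of [10]. With $s=e_1^2+e_2^2$, that phase is
$$\hat\gamma_l=n_*-\frac{s\,\xi^-}{\xi^+-\xi^-},\qquad\xi^-=\Phi^{-1}(u_{n_*,l}),\qquad\xi^+=\Phi^{-1}(u_{n_*+s,l}),$$
where $u_{n_*,l}\le\frac12<u_{n_*+s,l}$. By (2.3), $n_*-ct$ is bounded, $\xi^-=n_*-\theta(l,t)+O(t^{-1/2})$ and $\xi^+-\xi^-=s+O(t^{-1/2})$. The claim follows.

By Taylor's theorem, (2.5) and (7.1), the restriction of $G_tH(\theta^0)$ to $\mathbb Z$ solves
$$\dot h_l=\sum_ka_k(h_{l+k}-h_l)\tag{8.3}$$
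up to an error $O(t^{-3/2})$. The inequality in (2.5) and $\sum_kk^2a_k>0$ imply that the solution operator of (8.3) is bounded on $\ell^\infty$, uniformly for $t\ge0$; this is [10, Thm. 5.1] with $n=0$.

Let $\hat h$ solve (8.3) with $\hat h(\tau)=H(\hat\gamma(\tau)-c\tau)$. Duhamel's formula gives
$$\sup_{l\in\mathbb Z}\big|\hat h_l(t)-[G_tH(\theta^0)](l)\big|\le C\tau^{-1/2},\qquad t\ge\tau.$$
For large $\tau$, $\hat h$ therefore stays in a compact subset of $H(\mathbb R)$. By (7.4), $\hat\theta=ct+H^{-1}(\hat h)$ solves (2.4), and the estimate follows. ∎

*Proof of Theorem 2.7.* We use the classical fact that a bounded $f$ has uniform mean $m$ if and only if $\|P_tf-m\|\to0$; compare [14]. To see this, write $\mathcal M_Lf(y)=L^{-1}\int_y^{y+L}f$. The operators $\mathcal M_L$ and $P_t$ are commuting contractions, and
$$\|\mathcal M_LP_tf-P_tf\|\le CLt^{-1/2}\|f\|,\qquad\|P_t\mathcal M_Lf-\mathcal M_Lf\|\le Ct^{1/2}L^{-1}\|f\|.$$
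Letting $t\to\infty$ in the first bound gives one implication. Letting $L\to\infty$ in the second gives the other.

By Theorem 2.4 and the definition of $\gamma$, (2.7) is equivalent to $\|\theta(t)-ct-\mu\|\to0$. This in turn is equivalent to $\|G_tH(\theta^0)-H(\mu)\|\to0$, which proves the first claim.

Now assume (HE) and fix a large $\tau$. For $\mathbf v\in\mathbb R^\Lambda$, solve (2.1) with initial data $\mathbf v$ truncated to $[-K,K]$, and let $\Sigma(\mathbf v)$ be the value at the origin at time $\tau$. The map $\Sigma$ is continuous by §3.1, and $u_x(\tau)=\Sigma(u^0_{x+\cdot})$. Only the values of $\Phi^{-1}$ on a compact subset of $(0,1)$ enter the function
$$f_\tau=\big\langle H\big(n-c\tau-\Phi^{-1}(u(\tau))\big)\big\rangle_\tau .$$
Extending $\Phi^{-1}$ continuously from that subset to $\mathbb R$, we see that $f_\tau$ has the form (2.6). It therefore has a uniform mean $m_\tau$.

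As in the proof of Theorem 2.4, $\|f_\tau-G_\tau H(\theta^0)\|\le C\tau^{-1/2}$. Hence
$$\limsup_{t\to\infty}\|G_tH(\theta^0)-m_\tau\|\le C\tau^{-1/2}.$$
It follows that $m_\tau$ converges as $\tau\to\infty$, and that $G_tH(\theta^0)$ converges uniformly to the same limit. This limit equals $H(\mu)$ for some $|\mu|\le\|\theta^0\|$. ∎

*Proof of Lemma 2.8.* In case (a), the function (2.6) is periodic.

In case (b), let $\mathcal H$ be the closure of the translates of $V$. Translation by $(0,y)$ defines a continuous flow of isometries on the compact space $(\mathbb R^2/\Lambda)\times\mathcal H$. The function (2.6) is obtained by evaluating the continuous function
$$(z,W)\mapsto\sum_{x\in\Lambda}F\big(x-z,\,(W(x+x'-z))_{x'\in\Lambda}\big)$$
along the orbit of $(0,V)$. It is therefore almost periodic, and so has a uniform mean.

In case (c), let $f$ and $\tilde f$ be the functions (2.6) for $u^0$ and $\tilde u^0$. Let $K$ bound both sequences, and let $\epsilon>0$. By compactness, there are $C_\epsilon$ and $r_\epsilon$ such that
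$$|F(z,\mathbf v)-F(z,\mathbf v')|\le\epsilon+C_\epsilon\sum_{|x'|\le r_\epsilon}|\mathbf v_{x'}-\mathbf v'_{x'}|$$
for all $z\in\mathbb R^2$ and $\mathbf v,\mathbf v'\in[-K,K]^\Lambda$. The hypothesis then gives $\limsup_{L\to\infty}\|\mathcal M_L(f-\tilde f)\|\le C\epsilon$, with $C$ independent of $\epsilon$. So $f$ has the same uniform mean as $\tilde f$. ∎

## References

[1] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization. *Comm. Pure Appl. Math.* 40 (1987), 803–847.

[2] A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*. North-Holland, 1978.

[3] H. Berestycki and F. Hamel, Generalized travelling waves for reaction-diffusion equations. *Contemp. Math.* 446 (2007), 101–123.

[4] B. de Rijk and J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations. arXiv:2601.05832 (2026).

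[5] P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions. *Arch. Ration. Mech. Anal.* 65 (1977), 335–361.

[6] A. Hoffman, H. J. Hupkes and E. S. Van Vleck, Multi-dimensional stability of waves travelling through rectangular lattices in rational directions. *Trans. Amer. Math. Soc.* 367 (2015), 8757–8808.

[7] A. Hoffman, H. J. Hupkes and E. S. Van Vleck, Entire solutions for bistable lattice differential equations with obstacles. *Mem. Amer. Math. Soc.* 250 (2017).

[8] Y. Hu and Z. Wang, Logarithmic upper bounds and axial front selection for spatially periodic lattice Fisher–KPP equations. arXiv:2610.06381 (2026).

[9] M. Jukić and H. J. Hupkes, Dynamics of curved travelling fronts for the discrete Allen-Cahn equation on a two-dimensional lattice. *Discrete Contin. Dyn. Syst.* 41 (2021); arXiv:1911.03273.

[10] M. Jukić and H. J. Hupkes, Curvature-driven front propagation through planar lattices in oblique directions. *Commun. Pure Appl. Anal.* 21 (2022), 2189–2251. Statement numbers refer to arXiv:2107.04418.

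[11] J. Mallet-Paret, The Fredholm alternative for functional differential equations of mixed type. *J. Dynam. Differential Equations* 11 (1999), 1–47.

[12] J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems. *J. Dynam. Differential Equations* 11 (1999), 49–127.

[13] H. Matano and M. Nara, Large time behavior of disturbed planar fronts in the Allen-Cahn equation. *J. Differential Equations* 251 (2011), 3522–3557.

[14] V. D. Repnikov and S. D. Eidelman, A new proof of the theorem on the stabilization of the solution of the Cauchy problem for the heat equation. *Math. USSR-Sb.* 2 (1967), 135–139.

[15] J.-M. Roquejoffre and V. Roussier-Michon, Nontrivial large-time behaviour in bistable reaction-diffusion equations. *Ann. Mat. Pura Appl.* 188 (2009), 207–233.
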